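\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\renewcommand{\labelenumi}{(\emph{\alph{enumi}})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\pe}{\mathsf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\np}{\medskip\noindent}

\begin{document}
\title{Intersection multiplicity one for partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

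\begin{abstract}
We determine all flag varieties $G/P$, with $G$ a complex simple group, on which every structure constant of the Belkale--Kumar product is $0$ or $1$. Apart from one family in type $A$ and one in type $C$, they are exactly those for which the simple roots of the Levi subgroup are long and pairwise orthogonal. We also answer the same question for any number of factors, and for each of the products between the Belkale--Kumar product and the cup product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a simply connected complex semisimple group $G$ with opposite Borel subgroups $B$ and $B^-$, positive roots $\Delta^+$, simple roots $S$, and Weyl group $W$. A subset $I\subseteq S$ determines a parabolic subgroup $P=P_I\supseteq B$, whose Levi subgroup $L=L_I$ has simple roots $I$. The roots of the nilradical $\gu$ of $P$ form the set $\Delta(\gu)=\Delta^+\setminus\ZZ I$. For $w\in W$ put
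$$
\Phi_w=\{\beta\in\Delta^+ : w\beta<0\},\qquad \chi_w=\sum_{\beta\in\Phi_w}\beta=\rho-w^{-1}\rho,
$$
where $2\rho$ is the sum of the positive roots. Let $W^I=\{w:\Phi_w\subseteq\Delta(\gu)\}$ be the set of minimal coset representatives, and $w^I$ its longest element.

Each $w\in W^I$ gives Schubert varieties $X_w=\overline{BwP/P}$ of dimension $\ell(w)$ and $\Omega_w=\overline{B^-wP/P}$ of codimension $\ell(w)$. The classes $\sigma_w=[\Omega_w]$ are a basis of $\mathrm{H}^*(G/P,\ZZ)$, and we write
$$
\sigma_{u_1}\cdots\sigma_{u_m}=\sum_{w}c_{u_1,\ldots,u_m}^w\,\sigma_w,
\qquad
c(w_1,\ldots,w_k)=\int_{G/P}\sigma_{w_1}\cdots\sigma_{w_k}.
$$
The product $\sigma_{u_1}\odot_0\cdots\odot_0\sigma_{u_m}$ of Belkale and Kumar \cite{BK} is obtained from the first sum by keeping only the terms with
\begin{equation}\label{eq:balanced}
\chi_w\equiv\chi_{u_1}+\cdots+\chi_{u_m}\pmod{\ZZ I}.
\end{equation}
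A tuple $(w_1,\ldots,w_k)$ in $W^I$ is \emph{Levi-movable} if
\begin{equation}\label{eq:LM}
c(w_1,\ldots,w_k)\neq0\quad\text{and}\quad \chi_{w_1}+\cdots+\chi_{w_k}\equiv2\rho\pmod{\ZZ I};
\end{equation}
see \cite[Theorem 15]{BK}. The two congruences are related by Poincar\'e duality. The class dual to $\sigma_w$ is indexed by $w^*=w_0ww_{0,I}$, where $w_0$ and $w_{0,I}$ are the longest elements of $W$ and of the Weyl group $W_I$ of $L$, and
\begin{equation}\label{eq:dual}
\Phi_{w^*}=\Delta(\gu)\setminus w_{0,I}\Phi_w,\qquad c^w_{u_1,\ldots,u_m}=c(u_1,\ldots,u_m,w^*).
\end{equation}
In particular $\chi_{w^*}\equiv2\rho-\chi_w$. For $k\geq3$ consider the following statement.

\np
$(\M_k)$\quad \emph{Every Levi-movable $k$-tuple on $G/P$ has intersection number $1$.}

\np
Thus $(\M_3)$ says that the structure constants of $\odot_0$ lie in $\{0,1\}$. Appending the identity to a tuple shows that $(\M_{k+1})$ implies $(\M_k)$.

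For $P=B$, Levi-movability means that $\Delta^+=\bigsqcup_i\Phi_{w_i}$. In this case Dimitrov and Roth \cite{DR} proved $(\M_k)$ for the classical groups and $G_2$; for types $A$, $B$ and $C$ see also Richmond \cite{Ri} and Ressayre \cite{Re1,Re2}. Francone and Ressayre \cite{FR} then proved it for every $G$, still with $P=B$. As pointed out in \cite{DR}, Littlewood--Richardson coefficients show that the statement cannot hold for all $P$.

Our main result, Theorem \ref{thm:main}, gives the exact range of triples $(G,P,k)$ for which it does hold. For $G$ simple, of any type other than $A$ and $C$, and $P\neq G$, statement $(\M_3)$ holds if and only if $I$ consists of pairwise orthogonal long roots. For $k\geq4$ one must also require $|I|\leq1$. In type $E_8$, for instance, $58$ of the $255$ proper standard parabolic subgroups satisfy $(\M_3)$, and $9$ satisfy $(\M_4)$. So the equivalence of the statements $(\M_k)$, shown in \cite{DR} for $P=B$, fails in general. The multiplicity one theorems of \cite{DR} and \cite{FR} are not used in the proof, and are recovered as the case $I=\varnothing$.

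\subsection{Further results}
If $I$ is any set of pairwise orthogonal simple roots, long or short, each nonzero structure constant of $\odot_0$ is an explicit ratio of root lengths (Theorem \ref{thm:formula}). This formula remains true for symmetrizable Kac--Moody groups (\S\ref{sec:KM}). It yields the classification for simply laced diagrams which are trees; we do not obtain a classification for all Kac--Moody groups.

The product $\odot_0$ and the cup product are the two extreme specializations of a deformation defined in \cite{BK}. In the Appendix we extend Theorem \ref{thm:main} to all the specializations in between.

\subsection{Sources of the method}
Bounding an intersection of osculating Schubert varieties by counting zeros of Wronskians goes back to Eisenbud and Harris \cite{EH}. The polynomials $y_\alpha$ of \S\ref{sec:wronski}, their Wronskian relation, and their connection with Bruhat cells and Miura opers come from Mukhin and Varchenko \cite{MV} and Frenkel \cite{Fr}. We include proofs of the facts we need. The case $k=3$ rests on Riemann's observation that a second order Fuchsian equation with three singular points is determined by its exponents. The fibration method is that of \cite{Ri,Re1,DR}, and the sufficiency of conditions (\emph{b}) and (\emph{c}) below is a direct application of it.

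\section{Intersection multiplicity one for partial flag varieties}

\subsection{}
Simple roots are numbered as in Bourbaki, and in the simply laced types every root counts as long. We regard $I$ as a subdiagram of the Dynkin diagram, and call it \emph{orthogonal} if no two of its nodes are adjacent. Since $(\M_k)$ holds for a product of flag varieties exactly when it holds for each factor, it is enough to treat simple groups.

\begin{theorem}\label{thm:main}
Let $G$ be simple and $I\neq S$. The structure constants of $\odot_0$ on $G/P_I$ are all $0$ or $1$ if and only if one of the following holds:
\begin{enumerate}
\item $I$ is orthogonal and consists of long roots;
\item $G$ has type $A$, and at most one component of $I$ has more than one node;
\item $G$ has type $C_n$, and $I=\{\alpha_j,\alpha_{j+1},\ldots,\alpha_n\}$ for some $j\geq2$.
\end{enumerate}
For $k\geq4$, statement $(\M_k)$ holds if and only if one of these conditions holds and $I$ has at most one component.
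\end{theorem}

Case (\emph{a}) will follow from a more precise statement. Fix a $W$-invariant inner product and set $\nu(w)=\prod_{\beta\in\Phi_w}(\beta,\beta)$.

\begin{theorem}\label{thm:formula}
Let $I$ be orthogonal and let $(w_1,\ldots,w_k)$ be Levi-movable. If $k=3$ or $|I|\leq1$, then
$$
c(w_1,\ldots,w_k)=\frac{\nu(w_1)\cdots\nu(w_k)}{\nu(w^I)}.
$$
\end{theorem}

We first prove Theorem \ref{thm:formula}, uniformly in the type, by a computation with Wronskians for the Langlands dual group. Fibrations then give cases (\emph{b}) and (\emph{c}), and reduce the converse to a short list of examples.

\subsection{Wronskians}\label{sec:wronski}
Let $U$ and $U^-$ be the unipotent radicals of $B$ and $B^-$. Choose Chevalley generators $e_\alpha,f_\alpha$ and put $\pe=\sum_{\alpha\in S}e_\alpha$. For $\alpha\in S$ let $V_\alpha$ be the fundamental representation of highest weight $\omega_\alpha$, let $v_\alpha$ be a highest weight vector, and let $\xi_\alpha$ be the linear form giving the coefficient of $v_\alpha$ in the weight decomposition. To $g\in G$ we attach the polynomials in $t$
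$$
y_\alpha(g)=\xi_\alpha\bigl(\exp(t\pe)\,g\,v_\alpha\bigr),\qquad
z_\alpha(g)=\xi_\alpha\bigl(\exp(t\pe)\,g\,f_\alpha v_\alpha\bigr),
$$
as well as
$$
Y_\alpha=y_\alpha z_\alpha'-y_\alpha'z_\alpha,\qquad N_\alpha=y_\alpha'z_\alpha''-y_\alpha''z_\alpha'.
$$
Both $y_\alpha$ and $z_\alpha$ satisfy
\begin{equation}\label{eq:ode}
Y_\alpha\phi''-Y_\alpha'\phi'+N_\alpha\phi=0.
\end{equation}
Lift $s_\alpha$ to the element $\dot s_\alpha$ of the corresponding $\SL_2$ with $\dot s_\alpha v_\alpha=f_\alpha v_\alpha$ and $\dot s_\alpha f_\alpha v_\alpha=-v_\alpha$. Define $\dot w$ using a reduced word. Finally set
\begin{equation}\label{eq:d}
d_\alpha(w)=\hgt(\omega_\alpha-w\omega_\alpha)=\sum_{\beta\in\Phi_w}\langle\omega_\alpha,\beta^\vee\rangle ,
\end{equation}
so that $d_\alpha(ws_\alpha)=d_\alpha(w)+\hgt(w\alpha)$.

\begin{lemma}\label{lem:wronski}
Let $\alpha\in S$, $g\in G$ and $w\in W$.
\begin{enumerate}
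\item $Y_\alpha=\prod_{\beta\in S\setminus\{\alpha\}}y_\beta^{-\langle\alpha,\beta^\vee\rangle}$.
\item $y_\alpha(\dot w)$ and $z_\alpha(\dot w)$ are nonzero monomials of degrees $d_\alpha(w)$ and $d_\alpha(ws_\alpha)$. If $g\in U\dot w$, they are the leading terms of $y_\alpha(g)$ and $z_\alpha(g)$. If $\exp(t_0\pe)g\in U^-\dot w$, then $y_\alpha(g)$ and $z_\alpha(g)$ vanish at $t_0$ to orders exactly $d_\alpha(w)$ and $d_\alpha(ws_\alpha)$.
\item Put $h_0=\sum_{\beta\in S\setminus\{\alpha\}}(y_\beta'/y_\beta)\beta^\vee$. Then, for the Killing form,
$$
(\alpha^\vee,\alpha^\vee)\,N_\alpha/Y_\alpha=(h_0,h_0)+2(\rho^\vee,h_0').
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(\emph{a}) The form $\xi_\alpha\circ\pe$ gives the coefficient of $f_\alpha v_\alpha$. Hence $Y_\alpha$ is the coefficient of $v=v_\alpha\wedge f_\alpha v_\alpha$ in $\exp(t\pe)gv\in\bigwedge^2V_\alpha$. The right hand side is the same matrix coefficient for the vector $\bigotimes_{\beta\neq\alpha}v_\beta^{\otimes-\langle\alpha,\beta^\vee\rangle}$. Both are highest weight vectors of weight $2\omega_\alpha-\alpha$, so they generate isomorphic irreducible modules, and the coefficients agree.

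(\emph{b}) If $v\in V_\alpha$ has weight $\mu$, then $\xi_\alpha(\exp(t\pe)v)$ is a multiple of $t^{\hgt(\omega_\alpha-\mu)}$. As $U$ raises weights and $U^-$ lowers them, everything follows once the monomials are known to be nonzero. We have $y_\beta(1)=1$ for all $\beta$. If all the $y_\beta(g)$ are nonzero, then $z_\alpha(g)\neq0$ by (\emph{a}). Since $y_\alpha(g\dot s_\alpha)=z_\alpha(g)$ and $y_\beta(g\dot s_\alpha)=y_\beta(g)$ for $\beta\neq\alpha$, induction on $\ell(w)$ completes the argument.

(\emph{c}) By (\emph{b}) and the Bruhat decomposition no $y_\beta(g)$ is zero. So for all but finitely many $t$ we can write $\exp(t\pe)g=n^{-1}b$ with $n=n(t)\in U^-$ and $b=b(t)\in B$, and then $y_\beta=\omega_\beta(b)$. The element $b'b^{-1}=n'n^{-1}+\operatorname{Ad}(n)\pe$ lies both in $\mathfrak b$ and in $\pe+\mathfrak b^-$. Therefore
$$
n'n^{-1}+\operatorname{Ad}(n)\pe=\pe+h,\qquad\text{where } h=\sum_{\beta\in S}(y_\beta'/y_\beta)\beta^\vee .
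$$
Write $n=\exp(\zeta_1+\zeta_2+\cdots)$ with $[\rho^\vee,\zeta_j]=-j\zeta_j$. The components of degrees $0$ and $-1$ are
$$
[\zeta_1,\pe]=h,\qquad \zeta_1'+[\zeta_2,\pe]+\tfrac12[\zeta_1,h]=0.
$$
The first equation gives $(\zeta_1,\pe)=-(\rho^\vee,h)$ and $([\zeta_1,h],\pe)=-(h,h)$. Pairing the second with $\pe$ thus yields $(h,h)+2(\rho^\vee,h')=0$. Now substitute $h=\eta\alpha^\vee+h_0$, with $\eta=y_\alpha'/y_\alpha$, to get
$$
(\alpha^\vee,\alpha^\vee)\bigl(\eta'+\eta^2+\alpha(h_0)\eta\bigr)+(h_0,h_0)+2(\rho^\vee,h_0')=0.
$$
By (\emph{a}) we have $\alpha(h_0)=-Y_\alpha'/Y_\alpha$, so \eqref{eq:ode} shows that $\eta'+\eta^2+\alpha(h_0)\eta=-N_\alpha/Y_\alpha$.
\end{proof}

For a reduced word $w=s_{\beta_1}\cdots s_{\beta_\ell}$ and $x=(x_1,\ldots,x_\ell)$ put
$$
g(x)=\exp(x_1e_{\beta_1})\dot s_{\beta_1}\cdots\exp(x_\ell e_{\beta_\ell})\dot s_{\beta_\ell}\in U\dot w.
$$
If $w\in W^I$, then $x\mapsto g(x)P$ is an isomorphism of affine $\ell$-space with $BwP/P$. To control tangent vectors as well as points, we let $x$ range over $R^\ell$, where $R$ is $\CC$ or $\CC[\varepsilon]/(\varepsilon^2)$. The coefficients of $y_\alpha(g(x))$ and $z_\alpha(g(x))$ are polynomials in $x$, so \eqref{eq:ode}, parts (\emph{a}) and (\emph{c}) of the lemma, and the description of the leading terms all hold over $R$. In particular $y_\alpha$ and $Y_\alpha$ are units of $R\otimes\CC(t)$. The elements of this ring with derivative zero are those of $R$.

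\begin{lemma}\label{lem:determine}
A point $x\in R^\ell$ is determined by the polynomials $y_\beta(g(x))$, $\beta\in S$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Put $\alpha=\beta_\ell$ and write $g=g(x)=g_1\exp(x_\ell e_\alpha)\dot s_\alpha$. Then
$$
y_\alpha(g)=z_\alpha(g_1)+x_\ell\, y_\alpha(g_1),\qquad z_\alpha(g)=-y_\alpha(g_1),\qquad y_\beta(g)=y_\beta(g_1)\quad(\beta\neq\alpha).
$$
By Lemma \ref{lem:wronski}(\emph{a}) the $y_\beta(g)$ determine $(z_\alpha(g)/y_\alpha(g))'$, and so determine $z_\alpha(g)$ modulo $R\,y_\alpha(g)$. As $w\alpha<0$, we have $\deg z_\alpha(g)<\deg y_\alpha(g)$, so $z_\alpha(g)$ itself is determined. We now know all the $y_\beta(g_1)$, hence $x_1,\ldots,x_{\ell-1}$ by induction. The first formula then gives $x_\ell$.
\end{proof}

\subsection{Osculating Schubert varieties}
We now translate Schubert varieties by the elements $\exp(-t\pe)$.

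\begin{proposition}\label{prop:key}
Let $I$ be orthogonal, and let $u_1,\ldots,u_m,w\in W^I$ satisfy
\begin{equation}\label{eq:cobalanced}
d_\beta(w)=d_\beta(u_1)+\cdots+d_\beta(u_m)\qquad\text{for all }\beta\in S\setminus I.
\end{equation}
If $m=2$ or $|I|\leq1$, then $c^w_{u_1,\ldots,u_m}\leq1$.
\end{proposition}

\begin{proof}
We may assume that $\ell(w)=\sum\ell(u_i)$. Let $Z_i=X_w\cap\Omega_{u_i}$, with its reduced structure. Since $UB^-$ is dense in $G$, Kleiman's theorem \cite{Kl} shows that for general $(n_1,\ldots,n_m)\in U^m$ the intersection $\bigcap n_iZ_i$ consists of $c^w_{u_1,\ldots,u_m}$ points. Choose distinct $t_1,\ldots,t_m\in\CC$ and form the scheme
$$
\Sigma=\bigcap_{i=1}^m\exp(-t_i\pe)Z_i\subseteq X_w.
$$
The schemes $\bigcap n_iZ_i$ are the fibres of a projective morphism to $U^m$. By semicontinuity it suffices to show that $\Sigma$ is empty or a reduced point, that is, that it has at most one $R$-point for each of our two rings $R$.

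Since $I$ is orthogonal, $P$ preserves the line $\CC v_\beta$ for $\beta\notin I$, and the plane spanned by $v_\alpha$ and $f_\alpha v_\alpha$ for $\alpha\in I$. Replacing $g$ by an element of $gP$ therefore rescales $y_\beta$, and changes $(y_\alpha,z_\alpha)$ by an invertible linear substitution. The substitution multiplies $Y_\alpha$ and $N_\alpha$ by the same constant.

\np
\emph{Step 1: $\Sigma$ lies in the open cells.}
Let $gP\in\Sigma$. Then $gP\in B\bar wP/P$ and $\exp(t_i\pe)gP\in B^-\bar u_iP/P$ for some $\bar w\leq w$ and $\bar u_i\geq u_i$ in $W^I$. Recall that if $u\leq v$ in the Bruhat order, then $u\omega_\beta-v\omega_\beta$ is a sum of positive roots. For $\beta\notin I$, comparing the zeros of $y_\beta(g)$ with its degree gives
$$
\sum_i d_\beta(u_i)\leq\sum_i d_\beta(\bar u_i)\leq d_\beta(\bar w)\leq d_\beta(w).
$$
By \eqref{eq:cobalanced} these are equalities. Hence $\bar w\omega_\beta=w\omega_\beta$ and $\bar u_i\omega_\beta=u_i\omega_\beta$ for all $\beta\notin I$, which means that $\bar w=w$ and $\bar u_i=u_i$.

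\np
\emph{Step 2: equations on $\Sigma$.}
For $\alpha\in I$ put $a_i=d_\alpha(u_i)$ and $b_i=d_\alpha(u_is_\alpha)$. Two series $\tau^a+\cdots$ and $\tau^b+\cdots$, in place of $y_\alpha$ and $z_\alpha$, give
\begin{equation}\label{eq:expansion}
Y=(b-a)\tau^{a+b-1}+\cdots,\qquad N=ab(b-a)\tau^{a+b-3}+\cdots.
\end{equation}
So by Lemma \ref{lem:wronski}(\emph{b}), whenever $\exp(t_i\pe)g(x)P\in B^-u_iP/P$ we have
\begin{align}
(t-t_i)^{d_\beta(u_i)}&\ \text{ divides }\ y_\beta &&(\beta\notin I),\label{eq:div1}\\
(t-t_i)^{a_i+b_i}&\ \text{ divides }\ (t-t_i)^2N_\alpha-a_ib_iY_\alpha&&(\alpha\in I).\label{eq:div2}
\end{align}
These conditions are polynomial equations in $x$. By Step 1 they hold on an open neighbourhood of $\Sigma$ in the reduced variety $\exp(-t_i\pe)Z_i$. They therefore hold at every $R$-point of $\Sigma$.

\np
\emph{Step 3: the differential equations are determined.}
Let $x$ and $\tilde x$ be $R$-points of $\Sigma$, and mark the polynomials of $\tilde x$ with a tilde. For $\beta\notin I$, \eqref{eq:cobalanced} and \eqref{eq:div1} show that $y_\beta$ is a constant multiple of $\prod_i(t-t_i)^{d_\beta(u_i)}$. Its leading coefficient does not depend on $x$, so $\tilde y_\beta=y_\beta$.

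Now let $\alpha\in I$. No neighbour of $\alpha$ lies in $I$, so $\tilde Y_\alpha=Y_\alpha$ by Lemma \ref{lem:wronski}(\emph{a}). We claim that $\tilde N_\alpha=N_\alpha$. If $I=\{\alpha\}$, this follows from Lemma \ref{lem:wronski}(\emph{c}). Otherwise $m=2$. Put $a=d_\alpha(w)$, $b=d_\alpha(ws_\alpha)$, and
$$
F=(t-t_1)^2(t-t_2)^2(N_\alpha-\tilde N_\alpha).
$$
By \eqref{eq:div2}, $F$ is divisible by $(t-t_1)^{a_1+b_1}(t-t_2)^{a_2+b_2}$. Applying \eqref{eq:expansion} to the leading terms gives $\deg(N_\alpha-\tilde N_\alpha)\leq a+b-4$, so $\deg F\leq a+b$. On the other hand, taking degrees in Lemma \ref{lem:wronski}(\emph{a}) for $g=\dot w,\dot u_1,\dot u_2$ and using \eqref{eq:cobalanced}, we find
$$
a+b-1=(a_1+b_1-1)+(a_2+b_2-1).
$$
Thus $\deg F<a_1+b_1+a_2+b_2$, and $F=0$, proving the claim.

\np
\emph{Step 4: conclusion.}
For $\alpha\in I$ we now know that $\tilde y_\alpha$ satisfies the same equation \eqref{eq:ode} as $y_\alpha$ and $z_\alpha$. Hence $(y_\alpha\tilde y_\alpha'-y_\alpha'\tilde y_\alpha)/Y_\alpha$ has derivative zero, and is an element $r$ of $R$. Then $(\tilde y_\alpha-rz_\alpha)/y_\alpha$ has derivative zero, so $\tilde y_\alpha=rz_\alpha+r_1y_\alpha$ with $r_1\in R$. Since $w\alpha>0$ we have $\deg z_\alpha>\deg y_\alpha$, while $\tilde y_\alpha$ and $y_\alpha$ have the same leading term. This forces $r=0$ and $r_1=1$. So $\tilde y_\beta=y_\beta$ for every $\beta\in S$, and $\tilde x=x$ by Lemma \ref{lem:determine}.
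\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}\label{sec:dual}
Let $\check G$ be the simply connected group whose roots are the coroots $2\beta/(\beta,\beta)$ of $G$, and let $\check c$ denote its structure constants. For any $I$, orthogonal or not,
\begin{equation}\label{eq:rescale}
c^w_{u_1,\ldots,u_m}=\frac{\nu(u_1)\cdots\nu(u_m)}{\nu(w)}\;\check c^{\,w}_{u_1,\ldots,u_m}.
\end{equation}
To see this, recall that the equivariant Schubert class of $u$ restricts, at the fixed point with reduced word $s_{\beta_1}\cdots s_{\beta_\ell}$, to the sum over all subwords that are reduced words for $u$ of the product of the corresponding roots $s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j$ (see \cite{Bi} or \cite[\S11.1]{Ku}). The product of the squared lengths of these roots is $\nu(u)$. So passing to $\check G$ multiplies all restrictions of this class by $2^{\ell(u)}/\nu(u)$. Equivariant classes are determined by their restrictions, and \eqref{eq:rescale} follows.

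Now write the given tuple as $(u_1,\ldots,u_m,w^*)$. By \eqref{eq:d}, the number $d_\beta(u)$ for the group $\check G$ is the coefficient of $\beta$ in $\chi_u$. Hence \eqref{eq:balanced} for $G$ is exactly \eqref{eq:cobalanced} for $\check G$, and Proposition \ref{prop:key} gives $\check c^{\,w}_{u_1,\ldots,u_m}\leq1$. This integer is positive by \eqref{eq:rescale}, so it equals $1$. Finally $\nu(w)\nu(w^*)=\nu(w^I)$ by \eqref{eq:dual}. \qed

\subsection{Levi-movability and fibrations}
For $w\in W^I$ let $\gu_w\subseteq\gu$ be the sum of the root spaces indexed by $\Phi_w$. It is the conormal space of $w^{-1}\Omega_w$ at the base point. By \cite[Proposition 2, Definition 4 and Theorem 15]{BK}, we have $c(w_1,\ldots,w_k)\neq0$ if and only if $\gu=\bigoplus_ip_i\gu_{w_i}$ for some $p_i\in P$, and the tuple is Levi-movable if and only if the $p_i$ can be taken in $L$.

By a \emph{block} we mean a congruence class $\gamma$ of $\Delta(\gu)$ modulo $\ZZ I$. Its root spaces span an irreducible $L$-module $\gu^\gamma$. Thus a tuple is Levi-movable if and only if, for every block $\gamma$,
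\begin{equation}\label{eq:blocks}
\gu^\gamma=\bigoplus_i\,l_i(\gu_{w_i}\cap\gu^\gamma)\qquad\text{for general }l_1,\ldots,l_k\in L.
\end{equation}

Let $I\subseteq J\subseteq S$. Each $w\in W^I$ factors uniquely as $w'w''$ with $w'\in W^J$ and $w''\in W_J\cap W^I$. The factors index Schubert classes on the base and the fibre of $G/P\to G/P_J$. We use the following product formula: if $\sum\ell(w_i')=\dim G/P_J$ and $\sum\ell(w_i'')=\dim P_J/P$, then
\begin{equation}\label{eq:product}
c(w_1,\ldots,w_k)=c(w_1',\ldots,w_k')\,c(w_1'',\ldots,w_k'').
\end{equation}
See \cite{Ri}, or apply the version for $G/B$ in \cite[\S2.4]{DR} to $(w_1,\ldots,w_{k-1},w_kw_{0,I})$.

\begin{lemma}\label{lem:fibration}
Suppose that $c(w_1,\ldots,w_k)\neq0$ and $\sum\chi_{w_i}\equiv2\rho\pmod{\ZZ J}$. Then \eqref{eq:product} holds and $(w_i')$ is Levi-movable on $G/P_J$. If $(w_i)$ is Levi-movable, so is $(w_i'')$ on $P_J/P$.
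\end{lemma}

\begin{proof}
We have $\Phi_w=\Phi_{w''}\sqcup(w'')^{-1}\Phi_{w'}$, and the first part is $\Phi_w\cap\ZZ J$. In particular $\chi_w\equiv\chi_{w'}\pmod{\ZZ J}$. Grade $\gu$ and its exterior algebra by the sum of the coefficients of the simple roots outside $J$. Let $\theta_i$ span the top exterior power of $\gu_{w_i}$, and choose $p_i\in P$ with $p_1\theta_1\wedge\cdots\wedge p_k\theta_k\neq0$. If $q_i\in P\cap L_J$ is the image of $p_i$ in $L_J$, then $p_i\theta_i$ equals $q_i\theta_i$ plus terms of higher degree. By hypothesis the degrees of the $\theta_i$ add up to the degree of the top exterior power of $\gu$, so the higher terms contribute nothing. Hence $\gu=\bigoplus q_i\gu_{w_i}$.

In degree zero this reads $\gu\cap\operatorname{Lie}L_J=\bigoplus q_i\gu_{w_i''}$. So $\sum\ell(w_i'')=\dim P_J/P$, formula \eqref{eq:product} applies, and $(w_i')$ satisfies \eqref{eq:LM}. If $(w_i)$ is Levi-movable we can take $q_i=p_i\in L$, which proves the last assertion.
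\end{proof}

We say that the pair $(S,I)$ satisfies $(\M_k)$ if $G/P_I$ does.

\begin{corollary}\label{cor:heredity}
\leavevmode
\begin{enumerate}
\item If $I\subseteq J$ and both $(S,J)$ and $(J,I)$ satisfy $(\M_k)$, then so does $(S,I)$.
\item If $(S,I)$ satisfies $(\M_k)$, then so does $(K,K\cap I)$ for every $K\subseteq S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (\emph{a}) follows from the lemma. For (\emph{b}), the variety $L_K/(L_K\cap P)$ is a Schubert variety of $G/P$, whose own Schubert varieties are the $X_w$ with $w\in W_K\cap W^I$. Its constants $c^w_{u_1,\ldots,u_m}$ are therefore constants of $G/P$, and \eqref{eq:balanced} for $(K,K\cap I)$ implies \eqref{eq:balanced} for $(S,I)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: sufficiency}\label{sec:suff}
\leavevmode

\np
\textbf{Case (\emph{a}).}
If $\alpha\in I$ and $\beta\in\Delta(\gu)$, then $\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$, because $\alpha$ is long. As $I$ is orthogonal, the parity of this number depends only on the block of $\beta$, and hence so does its absolute value. The roots in a block also have the same projection to $I^\perp$, so they all have the same length. For a Levi-movable tuple, \eqref{eq:blocks} gives $\sum_i|\Phi_{w_i}\cap\gamma|=|\gamma|$ for every block $\gamma$. Thus $\prod\nu(w_i)=\nu(w^I)$, and Theorem \ref{thm:formula} gives the result.

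\np
\textbf{Case (\emph{b}).}
Here $G/P$ is a variety of flags in $\CC^n$, and at most one of the successive quotients has dimension greater than $2$. So either the first or the last quotient has dimension at most $2$, and $G/P$ fibres over $\PP^{n-1}$ or over $\Gr(2,n)$. The fibre is a point or again satisfies (\emph{b}). Recall that on $\Gr(r,n)$, for partitions of total size $r(n-r)$ indexing Schubert classes,
\begin{equation}\label{eq:LR}
\int\sigma_{\lambda_1}\cdots\sigma_{\lambda_k}=\dim\bigl(V(\lambda_1)\otimes\cdots\otimes V(\lambda_k)\bigr)^{\SL_r}.
\end{equation}
For $r=2$ and $k=3$ this is at most $1$, by the Clebsch--Gordan rule. Corollary \ref{cor:heredity}(\emph{a}) and induction give $(\M_3)$. If $I$ has at most one component, the base can always be taken to be a projective space, and we get $(\M_k)$ for all $k$.

\np
\textbf{Case (\emph{c}).}
For $J=S\setminus\{\alpha_1\}$ we have $G/P_J=\PP^{2n-1}$, and its Schubert varieties are linear subspaces. Corollary \ref{cor:heredity}(\emph{a}) and induction on $n$ give $(\M_k)$ for all $k$. \qed

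\subsection{Levi-movable tuples with more than one solution}

\begin{proposition}\label{prop:examples}
Statement $(\M_3)$ fails in the following cases:
\begin{itemize}
\item[(1)] $B_n$ $(n\geq2)$ or $D_n$ $(n\geq4)$, with $I=S\setminus\{\alpha_1\}$;
\item[(2)] $B_n$ $(n\geq3)$ or $D_n$ $(n\geq4)$, with $I=\{\alpha_1,\alpha_2\}$;
\item[(3)] $C_n$ $(n\geq2)$ or $G_2$, with $I=\{\alpha_1\}$;
\item[(4)] $F_4$, with $I=\{\alpha_1,\alpha_2,\alpha_3\}$;
\item[(5)] $A_{n-1}$ $(n\geq6)$, with $I=\{\alpha_1,\alpha_2,\alpha_{n-2},\alpha_{n-1}\}$.
\end{itemize}
Statement $(\M_4)$ fails for
\begin{itemize}
\item[(6)] $A_{n-1}$ $(n\geq4)$, with $I=\{\alpha_1,\alpha_{n-1}\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the standard coordinates $\ep_j$, and specify an element $w$ by a regular vector $\mu$ such that $w\mu$ is dominant. Then $\Phi_w=\{\beta\in\Delta^+:(\beta,\mu)<0\}$. Condition \eqref{eq:blocks} clearly holds for a block contained in one $\Phi_{w_i}$ and disjoint from the others. By irreducibility of $\gu^\gamma$, it also holds if $|\gamma|$ of the sets $\Phi_{w_i}$ meet $\gamma$ in one root each and the others miss it.

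\np
\textbf{(1)} Here $G/P$ is a quadric of dimension $d=3$ or $d\geq5$. Since $\gu$ is abelian, $P$ acts on it through $L$, and every tuple with nonzero intersection number is Levi-movable. The powers $h^j$ of the hyperplane class with $j<d/2$ are Schubert classes, $d$ is a sum of three such exponents, and $\int h^d=2$.

\np
\textbf{(2)} Let $\mathbf r$ be a decreasing string of $n-3$ numbers in the interval $(0,1)$. Take
$$
\mu_1=\mu_2=(4,2,-3,\mathbf r),\qquad\mu_3=(4,2,-3,-\mathbf r).
$$
Among the roots involving $\ep_1,\ep_2,\ep_3$, each $w_i$ inverts exactly $\ep_2+\ep_3$, the roots $\ep_3\pm\ep_j$ with $j\geq4$, and in type $B$ also $\ep_3$. This is one root from each block of size three. The other blocks are single roots, inverted by $w_3$ alone. So the triple is Levi-movable.

Project to the variety of isotropic $3$-planes in $\CC^q$, where $q=2n+1$ or $2n$. Each $w_i$ sends $(\ep_1,\ep_2,\ep_3)$ to $(\ep_1,\ep_3,-\ep_2)$. Hence $\Omega_{w_i'}$ lies in the irreducible locus of $3$-planes which meet the $B^-$-stable isotropic $2$-plane nontrivially. Both have codimension $q-5$, so they are equal. Now take general isotropic $2$-planes $E_1,E_2,E_3$. An isotropic $3$-plane meeting all three is a sum of pairwise orthogonal lines, one in each $E_i$. Such triples of lines correspond to the fixed points of the composite $\PP E_1\to\PP E_2\to\PP E_3\to\PP E_1$ defined by orthogonality. This is a general projective transformation, so it has two fixed points. By Lemma \ref{lem:fibration}, $c(w_1,w_2,w_3)\geq2$.

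\np
\textbf{(3)} In type $C_n$ let $\mathbf r$ and $\mathbf s$ be decreasing strings of $n-2$ numbers in the intervals $(0,1)$ and $(2,3)$ respectively. Take
$$
\mu_1=(4,-2,\mathbf r),\qquad\mu_2=(4,-2,\mathbf s),\qquad\mu_3=(4,-2,-\mathbf s).
$$
In the block $\{2\ep_1,\ep_1+\ep_2,2\ep_2\}$ each $w_i$ inverts only $2\ep_2$. For $j\geq3$, the root $\ep_2-\ep_j$ is inverted by $w_1$ and $w_2$ only, the root $\ep_2+\ep_j$ by $w_1$ and $w_3$ only, and the roots $\ep_1\pm\ep_j$ by none. The remaining blocks are single roots, inverted by $w_3$ alone. So the triple is Levi-movable. In Theorem \ref{thm:formula} only the first block contributes to the ratio, and we get $c(w_1,w_2,w_3)=2$.

In type $G_2$ take $u=s_2$, and $w=s_1s_2$, the only element of length two in $W^I$. Then $\Phi_w=\{\alpha_2,\alpha_1+\alpha_2\}$, so $\chi_w\equiv2\chi_u$. Also $c^w_{u,u}\neq0$, since $\sigma_u$ is ample. Theorem \ref{thm:formula} gives $c^w_{u,u}=3$.

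\np
\textbf{(4)} Call the coefficient of $\alpha_4$ in a root its degree. The set $\Delta(\gu)$ consists of the eight short roots $\frac12(\ep_1\pm\ep_2\pm\ep_3\pm\ep_4)$ of degree $1$, and of the short root $\ep_1$ and the six long roots $\ep_1\pm\ep_j$ of degree $2$. The element $u=s_2s_3s_4$ inverts two roots of degree $1$ and one long root. The element $v$ given by $\mu=(1,5,3,2)$ inverts three roots of degree $1$ and three long roots. For the triple $(u,v,v)$ the lengths add up to $15$ and the degrees to $22$, as \eqref{eq:LM} requires.

Since $v^*=vs_{\ep_1}$ and $\ep_1\notin\Phi_v$, we have $v<v^*$. So $\sigma_v^2$ is the class of the nonempty threefold $\Omega_v\cap X_{v^*}$. As $u$ is the only element of length three in $W^I$, the class $\sigma_u$ is a positive multiple of the cube of an ample class. Hence $c(u,v,v)\neq0$, and the triple is Levi-movable. It inverts seven long roots in total, against six in $\Delta(\gu)$, so $c(u,v,v)$ is even by \eqref{eq:rescale}.

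\np
\textbf{(5)} Put $s=n-6$ and take $\mu_i=(6,4,2,\mathbf r_i,5,3,1)$. Here $\mathbf r_1,\mathbf r_2,\mathbf r_3$ are strings of $s$ numbers in the intervals $(5,6)$, $(3,4)$, $(1,2)$ respectively, the first two decreasing and the last increasing. The classes $\sigma_{w_i'}$ on $\Gr(3,n)$ have partitions $(s+2,s+1)$, $(s+2,1)$ and $(2,1)$. By \eqref{eq:LR} their intersection number is the multiplicity of the adjoint representation of $\SL_3$ in $V\otimes V^*$, where $V$ has regular highest weight. This multiplicity is $2$.

By Lemma \ref{lem:fibration} it remains to check \eqref{eq:blocks}. For the block of size nine the condition is independent of $s$. It holds for $s=0$, because then $\gu$ is abelian and the intersection number is nonzero. A block of size three meets the three inversion sets in $2,1,0$ roots or in $0,1,2$ roots, and a general plane and line span $\CC^3$. The remaining blocks are single roots, inverted by $w_3$ alone.

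\np
\textbf{(6)} Put $s=n-4$ and take $\mu_i=(4,2,\mathbf r_i,3,1)$. Here $\mathbf r_1,\mathbf r_2$ are strings of $s$ numbers in $(3,4)$, and $\mathbf r_3,\mathbf r_4$ are strings in $(1,2)$; the first three decrease and the last increases. Each $w_i$ inverts one root in the block of size four. In each block of size two, exactly two of the $w_i$ invert one root each. The remaining blocks are single roots, inverted by $w_4$ alone. So the tuple is Levi-movable. On $\Gr(2,n)$ it gives $\int\sigma_{s+1}^2\sigma_1^2=2$, and Lemma \ref{lem:fibration} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: necessity}
Suppose that $(S,I)$ satisfies $(\M_k)$ for some $k\geq3$, and hence also $(\M_3)$. Call $I_0\subseteq I$ \emph{admissible} if every component of $I$ that meets $I_0$ has type $A$ and meets it in a connected set. In that case $(I,I_0)$ satisfies $(\M_k)$ by \S\ref{sec:suff}. Both parts of Corollary \ref{cor:heredity} then show that $(K,I_0)$ satisfies $(\M_k)$ whenever $I_0\subseteq K\subseteq S$. We compare this with the cases of Proposition \ref{prop:examples}. Let $H$ be a component of $I$.

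\np
\emph{Suppose that $H$ is not of type $A$.}
If $G$ has type $D$ or $E$, then $H$ contains the branch node and its three neighbours. Let $K$ consist of a shortest path from the branch node to a node outside $I$, together with the two other neighbours. Then $(K,K\cap I)$ is as in (1), contradicting Corollary \ref{cor:heredity}(\emph{b}). In type $B$ we reach (1) by adding to $H$ its adjacent node. In type $F_4$, either $\alpha_1\notin I$ and $K=\{\alpha_1,\alpha_2,\alpha_3\}$ gives (1), or we are in case (4). Type $G_2$ is excluded because $I\neq S$. So $G$ has type $C_n$ and $\alpha_n\in H$.

\np
\emph{Suppose that $H$ has type $A$ and consists of short roots.}
Let $I_0$ be one node of $H$, and $K$ the shortest path from this node to a long root. Then $(K,I_0)$ is as in (3), a contradiction.

\np
\emph{Suppose that $H$ has type $A$, consists of at least two long roots, and that $G$ is not of type $A$.}
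Let $I_0$ be two adjacent nodes of $H$. In types $B$ and $F$, extend $I_0$ to a path ending at the nearest short root. In types $D$ and $E$, extend it to a path ending at the branch node, and add the two other neighbours of that node. The resulting pair $(K,I_0)$ is as in (2), again a contradiction.

\np
Outside type $A$ this leaves only (\emph{a}) and (\emph{c}). In type $A$, if two components of $I$ have more than one node, let $I_0$ consist of two adjacent nodes from each. The smallest connected $K\supseteq I_0$ gives (5). So (\emph{b}) holds.

Finally, let $k\geq4$ and suppose that $I$ has at least two components. Then (\emph{a}) or (\emph{b}) holds. Let $I_0$ consist of one node from each of two components. The path joining them consists of long roots, and gives (6). This contradiction completes the proof. \qed

\subsection{Kac--Moody groups}\label{sec:KM}
Let $G$ now be the Kac--Moody group of a symmetrizable generalized Cartan matrix \cite{Ku}. The definitions of $X_w$, $\Omega_w$, $c^w_{u,v}$, $\chi_w$ and $\nu(w)$ carry over, and \eqref{eq:balanced} again defines $\odot_0$; see \cite{BrK,Re3}.

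\begin{theorem}
If $I$ is orthogonal, every nonzero structure constant $c^w_{u,v}$ of $\odot_0$ on $G/P_I$ equals $\nu(u)\nu(v)/\nu(w)$. In particular it equals $1$ if the Cartan matrix is symmetric. If the Dynkin diagram is a simply laced tree with a branch node and $I\neq S$, then the structure constants of $\odot_0$ are all $0$ or $1$ if and only if $I$ is orthogonal.
\end{theorem}

\begin{proof}
We may replace $G$ by its derived group, so that weights are determined by their values on coroots. Take for $V_\alpha$ the integrable irreducible modules. The operator $\pe$ is locally nilpotent on them, so $y_\alpha$ and $z_\alpha$ are still polynomials. Integrable highest weight modules are irreducible in the symmetrizable case. Hence the proofs of Lemma \ref{lem:wronski}(\emph{a}),(\emph{b}) and Lemma \ref{lem:determine} apply as written.

The group $U$ acts on the projective variety $X_w$ through a finite dimensional unipotent group $U_w$. The Lie algebra of $U_w$ contains the image of $\pe$, so $U_w$ contains the transformations $\exp(t\pe)$. Ressayre \cite[\S4]{Re3} shows that if $\ell(w)=\ell(u)+\ell(v)$, then $(X_w\cap\Omega_u)\cap n(X_w\cap\Omega_v)$ has exactly $c^w_{u,v}$ points for general $n\in U_w$. With this in place of Kleiman's theorem, the proof of Proposition \ref{prop:key} applies for $m=2$. Lemma \ref{lem:wronski}(\emph{c}) is not needed, since the argument with $F$ in Step 3 works for every orthogonal $I$. The restriction formula of \S\ref{sec:dual} holds in this generality \cite[Chapter 11]{Ku}, and the first two assertions follow.

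For the last one, suppose that $I$ is not orthogonal. Then there is a path of three nodes, the first two in $I$ and the third not. In a simply laced tree with a branch node, such a path lies in a subdiagram $K$ of type $D_n$ with $n\geq4$. By Theorem \ref{thm:main} the pair $(K,K\cap I)$ has a structure constant of $\odot_0$ greater than $1$. As in Corollary \ref{cor:heredity}(\emph{b}), it is also one for $G/P_I$.
\end{proof}

\section{Appendix: the other specializations of the deformation}

\subsection{The Belkale--Kumar deformation on $G/P$}
We return to semisimple $G$. The deformation of \cite{BK} has a parameter $\tau_\alpha$ for each $\alpha\notin I$. It multiplies $c^w_{u,v}$ by $\prod\tau_\alpha^{m_\alpha}$, where $m_\alpha$ is the coefficient of $\alpha$ in $\chi_w-\chi_u-\chi_v$; these exponents are nonnegative when $c^w_{u,v}\neq0$. A nonzero value of a parameter can be made equal to $1$ by rescaling the basis. So let $I\subseteq J\subseteq S$, and set $\tau_\alpha=1$ for $\alpha\in J\setminus I$ and $\tau_\alpha=0$ for $\alpha\notin J$. We get $\odot_0$ when $J=I$ and the cup product when $J=S$. The analogue of $(\M_k)$ is:

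\np
$(\M_k^J)$\quad \emph{On $G/P_I$ one has $c(w_1,\ldots,w_k)\leq1$ whenever $\sum\chi_{w_i}\equiv2\rho\pmod{\ZZ J}$.}

\np
Write $\Fl(D;n)$ for the flag variety of $\SL_n$ whose subspaces have dimensions in $D$.

\begin{theorem}\label{thm:deform}
Let $k\geq3$. Statement $(\M_k^J)$ holds if and only if $G/P_J$ satisfies $(\M_k)$ and, for each component $K$ of $J$ not contained in $I$, the flag variety of $(K,K\cap I)$ is one of the following:
\begin{enumerate}
\item $\PP^{2n-1}$ in type $C_n$, or $\Fl(D;n)$ with $D\subseteq\{1,n-1\}$;
\item for $k=3$ only, $\Fl(D;n)$ with $n\leq5$, or $D\subseteq\{1,2\}$, or $D\subseteq\{n-2,n-1\}$.
\end{enumerate}
\end{theorem}

For example, take $G$ simple, $P=B$ and $k=3$. The permitted sets $J$ are the orthogonal sets of long roots and, in type $A$, the sets with one component of at most four nodes and all other components single nodes.

\subsection{Proof of Theorem \ref{thm:deform}}
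By Lemma \ref{lem:fibration}, $(\M_k^J)$ holds if $G/P_J$ satisfies $(\M_k)$ and all intersection numbers of $k$ Schubert classes on $P_J/P_I$ are at most $1$. Both conditions are necessary. Indeed, a tuple violating one of them can be combined with the tuple $(1,\ldots,1,\text{longest element})$ on the other variety, and we apply \eqref{eq:product} and the congruence $\chi_w\equiv\chi_{w'}\pmod{\ZZ J}$. It remains to show that, for $G$ simple and $P\neq G$, all intersection numbers of $k$ Schubert classes on $G/P$ are at most $1$ exactly in cases (\emph{a}) and (\emph{b}).

\np
\textbf{Necessity.}
Schubert classes pull back to Schubert classes, so the property passes from $P$ to larger parabolic subgroups. Consider first $I=S\setminus\{\beta\}$. Chevalley's formula, applied along a reduced word for $w^I$, shows that $\langle\omega_\beta,\gamma^\vee\rangle$ is a structure constant for every $\gamma\in\Delta(\gu)$. So $\omega_\beta$ must be minuscule. Among the maximal parabolic subgroups in Theorem \ref{thm:main} this excludes those in types $G_2$ and $D_4$. We are left with projective spaces in types $A$ and $C$ and, if $k=3$, with $\Gr(2,n)$ and $\Gr(n-2,n)$.

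This settles $k\geq4$. For $k=3$ it suffices, by duality, to exclude $D=\{2,n-2\}$ and $D=\{2,n-1\}$ for $n\geq6$. We use the standard fact that $\sigma_u\sigma_v=\sigma_{uv}$ when $u$ and $v$ have disjoint, nonadjacent supports.

For $D=\{2,n-2\}$ let $v=[1,3,5,6,\ldots,n,2,4]$ in one-line notation. There are two chains from $v$ to $s_1s_3v$, and each step exchanges one of the first two entries with one of the last two. By Monk's rule, $\sigma_{s_1s_3v}$ has coefficient at least $2$ in $\sigma_{s_2s_{n-2}}\sigma_v=\sigma_{s_2}\sigma_{s_{n-2}}\sigma_v$.

For $D=\{2,n-1\}$ let $\sigma_\lambda$ be pulled back from $\Gr(2,n)$, and let $h$ be the hyperplane class of $\Gr(n-1,n)$. Then $\sigma_\lambda h^b$ is a Schubert class if $\lambda_1+b\leq n-3$. Consider the three classes $\sigma_1h^{n-4}$, $\sigma_{2,1}h$ and $\sigma_{n-4,n-5}h$. The pushforward of $h^{n-2}$ to $\Gr(2,n)$ is $\sigma_1$. So by \eqref{eq:LR} their intersection number is $\dim((\CC^2)^{\otimes4})^{\SL_2}=2$.

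\np
\textbf{Sufficiency.}
Projective spaces are clear. The variety $\Fl(\{1,n-1\};n)$ is a hypersurface of bidegree $(1,1)$ in $\PP^{n-1}\times\PP^{n-1}$. Its Schubert classes of codimension at most $n-2$ are monomials in the two hyperplane classes. The other Schubert varieties are products of linear subspaces, and for dimension reasons at most one of them occurs in a nonzero intersection number. The integral of a monomial over such a product, or over the hypersurface, is at most $1$.

For $D=\{1,2\}$ the Schubert polynomials are the monomials $x_1^ax_2^b$ with $a\geq b$ and the Schur polynomials $s_\lambda(x_1,x_2)$. A product of two of the same kind is multiplicity free. Up to a power of $x_1x_2$, a mixed product is $x_1^d\,s_{(m)}=\sum_{a=d}^{m+d}x_1^ax_2^{m+d-a}$. The terms with $a\leq m$, if there are any, add up to $s_{(m,d)}$. The others are distinct Schubert monomials.

Finally, all triple intersection numbers on the full flag variety of $\CC^n$ are $0$ or $1$ for $n\leq5$. This was verified by computer by Knutson \cite[Fact 2]{Kn}, and is used nowhere else in the paper. \qed

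\end{document}
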